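\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A sharp density bound for complete bipartite interval minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k\le \ell\le 2^{k^{1/4}}$. We prove that an ordered bipartite graph with parts of sizes $p,q$ and no $K_{k,\ell}$ interval minor has at most $2^{o(k)}(p^{1/\kappa}+q^{1/\kappa}-1)^{\kappa}$ edges, where $\kappa=(\ln 2+o(1))k$. The constant $\ln 2$ is best possible when $\ell/k\to\infty$. This gives an asymptotically sharp K\H{o}v\'ari--S\'os--Tur\'an theorem for interval minors of dense graphs. It also lowers the constant in the Marcus--Tardos theorem on $k\times k$ grid minors from about $16^k$ to less than $1.62^k$.
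\end{abstract}

\section{Introduction}

Throughout, a \emph{graph} is a finite simple bipartite graph $(G;A,B)$ whose parts $A$ and $B$ are linearly ordered. To \emph{contract} an interval of $A$ or $B$ is to replace it by one vertex, joined to every neighbour of the interval. A graph is an \emph{interval minor} of $G$ if, up to exchanging the parts, it arises from $G$ by contracting intervals and deleting edges. Thus $K_{k,\ell}$ is an interval minor of $G$ exactly when there are $k$ disjoint intervals in one part and $\ell$ disjoint intervals in the other, with an edge between each of the former and each of the latter. Otherwise $G$ is \emph{$K_{k,\ell}$-interval minor free}. This property is preserved by contracting intervals, deleting vertices and adding isolated vertices. We write $ex(p,q,K_{k,\ell})$ for the largest number of edges of such a graph with parts of sizes $p$ and $q$, and we put
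$$c(k,\ell)=\sup_n \frac{ex(n,n,K_{k,\ell})}{n}.$$
The symbols $\log$ and $\ln$ denote binary and natural logarithms.

Marcus and Tardos \cite{MT} proved that $c(k,k)\le 2k^4\binom{k^2}{k}$. Their theorem settled the F\"uredi--Hajnal conjecture \cite{FH} and the Stanley--Wilf conjecture, and it underlies the theory of twin-width \cite{BKTW}. Fox \cite{FOX}, who introduced interval minors, improved the bound to $3k2^{8k}$. The best bound known to us is $\frac83(k+1)^22^{4k}$, due to Cibulka and Kyn\v{c}l \cite{CK}. Fox also gave a lower bound using random dyadic rectangles. His refined analysis of it, presented in \cite{GT} and extended in \cite{GEN}, gives $c(k,k)\ge 2^{\Omega(k)}$. Mohar, Rafiey, Tayfeh-Rezaie and Wu \cite{MRTW} began the study of $ex(p,q,K_{k,\ell})$ as a function of all four parameters. They found it exactly for $k=2$ and partly for $k=3$.

Here we consider large $k$, with $k\le\ell\le 2^{k^{1/4}}$. Our main result, Theorem \ref{main}, is the inequality
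\begin{equation}\label{eq:intro}
ex(p,q,K_{k,\ell})\le 2^{o(k)}\bigl(p^{1/\kappa}+q^{1/\kappa}-1\bigr)^{\kappa},\qquad \kappa=(\ln 2+o(1))k,
\end{equation}
valid for all $p$ and $q$. When $\ell/k\to\infty$, the constant $\ln 2$ cannot be lowered. In that case we also obtain the formula
\begin{equation}\label{eq:intro2}
ex(p,q,K_{k,\ell})=pq\,2^{-(1+o(1))\log p\,\log q/k}
\end{equation}
whenever $\log p$ and $\log q$ lie between $k^{1/3}$ and $o(k)$; see Theorem \ref{sharp}. For instance, the largest $k$ for which every graph with parts of size $n$ and fixed density $0<\delta<1$ has $K_{k,k^2}$ as an interval minor is $(1+o(1))\log^2n/\log(1/\delta)$. For subgraphs, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives $(1+o(1))\log n/\log(1/\delta)$.

Taking $p=q$ and $\ell=k$ in (\ref{eq:intro}) gives
$$c(k,k)\le 2^{(\ln 2+o(1))k}=(1.6168\ldots+o(1))^k.$$
We do not determine the exact exponential growth rate of $c(k,\ell)$. Also, for $\ell=k$ we determine the exponent in (\ref{eq:intro2}) only within a factor of $4$.

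The proofs are self-contained. The idea of deriving a linear bound from a density bound for small graphs is due to Cibulka and Kyn\v{c}l \cite[Theorem 1.5]{CK}, who use the Marcus--Tardos recursion for this purpose. We use two concave recursions instead, and these preserve the constant in the exponent. Choosing a good scale among many, as in Lemma \ref{degrees}, is a device used in other forms in \cite{GEN,GL,JJMM}. The lower bounds come from Fox's construction, for which we give a sharper analysis.

\section{$K_{k,\ell}$ as interval minor of small graphs}

We abbreviate $ex(p,q,K_{k,\ell})$ to $m(p,q)$. This function is symmetric and nondecreasing, and it vanishes if $p=0$ or $q=0$. From now on we fix $0<\varepsilon\le 1/10$, assume that $k$ is sufficiently large in terms of $\varepsilon$ and that $k\le\ell\le2^{k^{1/4}}$, and put
$$L=\log k,\qquad R=k\ell,\qquad \beta=\frac{1-\varepsilon}{k\ln 2}.$$
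Note that $k\beta\ge5/4$. Terms $o(1)$ tend to zero as $k\to\infty$; in this section and the next they do so uniformly in all other parameters.

We first bound the number of vertices of large degree.

\begin{lemma}\label{degrees}
Let $(G;A,B)$ be $K_{k,\ell}$-interval minor free, where $|B|=q$ and $L^2\le\log q\le k/L^3$. Put $\eta=\beta\ln q$. If $0\le\ln(1/\sigma)\le(\log q)/L^3$, then fewer than
$$2\ell\,\sigma^{-1/\eta}\log q$$
vertices of $A$ have degree at least $\sigma q$.
\end{lemma}

\begin{proof}
Let
$$h=\lfloor\log q\rfloor,\qquad r=\lceil 3L\rceil,\qquad t=\lceil L^2\rceil,\qquad g=\lceil (k+1)/t\rceil .$$
Identify $B$ with $\mathbb Z_q=\{0<1<\dots<q-1\}$. For $0\le j\le h$, the \emph{$j$-arc at $x$} is the set $\{x,x+1,\dots,x+2^j-1\}\subseteq\mathbb Z_q$.

Let $0\le j\le h-r$ and $U=2^{j+r}$. A \emph{$j$-frame} is a tuple $(w;y_1,\dots,y_g)$, where $w\in\mathbb Z_q$ and the $y_i$ are integers in $[0,U-t2^j]$, any two of which differ by at least $t2^j$. There are at most $qU^g$ such frames. The \emph{arcs of the frame} are the $j$-arcs at $w+y_i+b2^j$ for $1\le i\le g$ and $0\le b<t$. A set $S\subseteq B$ \emph{fills} the frame if it meets all these arcs. The arcs are pairwise disjoint, there are $gt\ge k+1$ of them, and at most one of them is not an interval of $B$. Hence each frame is filled by the neighbourhoods of at most $\ell-1$ vertices of $A$.

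We claim that for every $S\subseteq B$ with $|S|\ge\sigma q$ there is a $j$ such that $S$ fills at least $\frac12\sigma^{1/\eta}qU^g$ of the $j$-frames. This will prove the lemma: by double counting, each $j$ then serves at most $2(\ell-1)\sigma^{-1/\eta}$ vertices, and there are at most $\log q$ values of $j$.

Let $V_j$ be the number of $x\in\mathbb Z_q$ such that the $j$-arc at $x$ meets $S$. Then $\sigma q\le V_0\le V_1\le\dots\le V_h\le q$. So the numbers $\lambda_j=\ln(V_{j+1}/V_j)$, $0\le j<h$, are nonnegative and have sum at most $\ln(1/\sigma)$. By averaging, we can fix $0\le j\le h-r$ such that
$$\tau=t\lambda_j+(\lambda_j+\lambda_{j+1}+\dots+\lambda_{j+r-1})$$
satisfies
\begin{equation}\label{eq:tau}
\tau\le\frac{t+r}{h-r+1}\ln\frac1\sigma\le(1+o(1))\frac{t}{\log q}\ln\frac1\sigma .
\end{equation}
In particular, $\tau=O(1/L)=o(1)$.

Call $x$ \emph{good} if the $j$-arcs at $x,x+2^j,\dots,x+(t-1)2^j$ all meet $S$. The $(j+1)$-arc at a point $z$ is the union of the $j$-arcs at $z$ and at $z+2^j$. So there are exactly $V_{j+1}-V_j$ points $z$ for which the first of these two arcs meets $S$ and the second does not. If the $j$-arc at $x$ meets $S$ but $x$ is not good, then one of $x,x+2^j,\dots,x+(t-2)2^j$ is such a point. Since $t\lambda_j=o(1)$, the number of good points is therefore at least
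$$V_j-t(V_{j+1}-V_j)=V_j\bigl(1-t(e^{\lambda_j}-1)\bigr)\ge V_j\,e^{-(1+o(1))t\lambda_j}.$$

For $w\in\mathbb Z_q$, let $N(w)$ be the number of integers $y\in[0,U-t2^j]$ such that $w+y$ is good. Each good point contributes at least $(1-t2^{-r})U$ to $\sum_wN(w)$. Moreover $N(w)=0$ unless $w$ is one of the $V_{j+r}$ points whose $(j+r)$-arc meets $S$. The mean $\bar N$ of $N(w)$ over these points thus satisfies
$$\bar N\ge(1-t2^{-r})\,U\,\frac{V_j}{V_{j+r}}\,e^{-(1+o(1))t\lambda_j}\ge(1-k^{-2})\,U e^{-(1+o(1))\tau}.$$

Given $w$, choose $y_1,\dots,y_g$ one at a time among the $N(w)$ admissible values. Each choice excludes fewer than $2t2^j$ values, and $2gt2^j\le 4U/k^2$. By convexity of $x\mapsto\max(x-4U/k^2,0)^g$, the number of $j$-frames filled by $S$ is at least
$$V_{j+r}\bigl(\bar N-4U/k^2\bigr)^g\ge\sigma q\,U^g\,(1-10k^{-2})^g\,e^{-(1+o(1))g\tau}\ge\tfrac12\,qU^g\,\sigma^{1+(1+o(1))k/\log q}.$$
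In the last step we used (\ref{eq:tau}) and $gt=(1+o(1))k$. As $k/\log q\ge L^3$, the exponent of $\sigma$ is at most $k/((1-\varepsilon)\log q)=1/\eta$. This proves the claim.
\end{proof}

\begin{lemma}\label{dense}
If $L^2\le\log q\le k/L^3$ and $0\le p\le 2^{k/L^3}$, then
$$m(p,q)\le qR\,(p/R)^{1-\beta\ln q}.$$
\end{lemma}

\begin{proof}
Let $\eta=\beta\ln q\le1/2$ and $D=2\ell\log q$. Let $d_1\ge\dots\ge d_p$ be the degrees of the vertices of $A$ in an extremal graph. We have $d_i\le q(D/i)^\eta$ for all $i$. This is trivial for $i\le D$. For $i>D$ it follows from Lemma \ref{degrees} with $\sigma=(D/i)^\eta$, which applies because $\ln(1/\sigma)\le\eta\ln p\le(\log q)/L^3$. Summing over $i$ and using $1/(1-\eta)\le4^\eta$, we get
$$m(p,q)\le\frac{qD^\eta p^{1-\eta}}{1-\eta}\le q(4D)^\eta p^{1-\eta}.$$
Since $4D\le R$, the lemma follows.
\end{proof}

\section{$K_{k,\ell}$ as interval minor of large graphs}

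We now remove the restrictions on $p$ and $q$, starting with $q$. Put
$$Q=2^{\lceil L^2\rceil},\qquad C=QR.$$

\begin{lemma}\label{wide}
If $1\le p\le2^{k/L^3}$, then for every positive integer $q$ we have
$$m(p,q)\le Cq\,p^{\,q^{-\beta}}.$$
\end{lemma}

\begin{proof}
Let $\alpha=1-\beta\ln Q\in(0,1)$. We show by induction on $s\ge0$ that
\begin{equation}\label{eq:wide}
m(p,Q^s)\le Q^sR\,(p/R)^{\alpha^s}\qquad\text{for } 0\le p\le2^{k/L^3}.
\end{equation}
For $s=0$ the right side equals $p$. Let $s\ge1$, take an extremal graph, and cut $B$ into $Q$ intervals of size $Q^{s-1}$. Let $p_1,\dots,p_Q$ be their numbers of neighbours, and let $\bar p$ be the mean of these numbers. Contracting the intervals gives a graph with $Q\bar p$ edges, so $\bar p/R\le(p/R)^\alpha$ by Lemma \ref{dense}. Apply the induction hypothesis to each interval together with its neighbours. By concavity,
$$m(p,Q^s)\le\sum_{i=1}^QQ^{s-1}R\,(p_i/R)^{\alpha^{s-1}}\le Q^sR\,(\bar p/R)^{\alpha^{s-1}}\le Q^sR\,(p/R)^{\alpha^s}.$$
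This proves (\ref{eq:wide}). Given $q$, choose $s$ with $q\le Q^s<Qq$. Then $\alpha^s\le Q^{-\beta s}\le q^{-\beta}$, and (\ref{eq:wide}) gives the lemma.
\end{proof}

For $p,q\ge1$, define
$$\varphi(p,q)=(p^\beta+q^\beta-1)^{1/\beta}.$$
This function appears when Lemma \ref{wide} is iterated along the other part. Put
$$W=k^k,\qquad M=\ell^{\,6L^5}.$$

\begin{lemma}\label{medium}
If $1\le p\le W$, then for every positive integer $q$ we have
$$m(p,q)\le M\varphi(p,q).$$
\end{lemma}

\begin{proof}
Since $\varphi(1,q)=q$, we may assume that $p\ge2$. Let $s=\lceil2L^4\rceil$ and $P=\lceil p^{1/s}\rceil$. Then $\log P\le k/L^3$ and $p\le P^s\le2^sp$. Define
$$F(x)=\begin{cases}x&\text{if }0\le x\le1,\\ x\,P^{\,x^{-\beta}-1}&\text{if }x\ge1.\end{cases}$$
By Lemma \ref{wide}, $m(P,x)\le CPF(x)$ for every integer $x\ge0$.

For $x>1$ we have $F'(x)=P^{-1}e^y(1-\beta y)$, where $y=x^{-\beta}\ln P$. As $\beta(1+\ln P)<1$, this expression is positive, increasing in $y$, and at most $1$ for $0\le y\le\ln P$. Hence $F$ is increasing and concave on $[0,\infty)$. Since $F(0)=0$, it follows that $F(ux)\le uF(x)$ for $u\ge1$.

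Take an extremal graph and add isolated vertices so that $|A|=P^s$. For $0\le i\le s$, cut $A$ into $P^i$ equal intervals, and let $d_i$ be the mean number of neighbours of these intervals. Suppose that one of them has $x$ neighbours, and that $i<s$. Contracting its $P$ subintervals shows that they have at most $m(P,x)/P\le CF(x)$ neighbours on average. By concavity,
$$d_{i+1}\le CF(d_i).$$

Let $x_i=\bigl(1+(q^\beta-1)P^{-\beta i}\bigr)^{1/\beta}$. Writing $z=x_i^\beta-1\ge0$ and using the weighted inequality of arithmetic and geometric means, we obtain
$$F(x_i)^\beta=(1+z)\bigl(P^{-\beta}\bigr)^{z/(1+z)}\le1+zP^{-\beta}=x_{i+1}^\beta .$$
We have $d_0\le q=x_0$. If $d_i\le C^ix_i$, then $d_{i+1}\le CF(C^ix_i)\le C^{i+1}x_{i+1}$. Therefore
$$m(p,q)=P^sd_s\le(2C)^s\,p\,\bigl(1+(q^\beta-1)p^{-\beta}\bigr)^{1/\beta}=(2C)^s\varphi(p,q).$$
Finally, $s\le3L^4$ and $\log(2C)\le L^2+L+2+\log\ell\le2L\log\ell$, so $(2C)^s\le M$.
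\end{proof}

The proof above loses a factor $C$ in each step, so it cannot be continued indefinitely. However, once $A$ has been contracted by a factor $W$, the graph is so unbalanced that the vertices of $B$ have small average degree. This allows us to deal with all remaining scales at once.

\begin{theorem}\label{main}
Let $0<\varepsilon\le1/10$, let $k$ be sufficiently large in terms of $\varepsilon$, and let $k\le\ell\le2^{k^{1/4}}$. Put $\beta=(1-\varepsilon)/(k\ln2)$. Then for all positive integers $p$ and $q$,
$$ex(p,q,K_{k,\ell})\le\ell^{\,(\log k)^6}\,\bigl(p^\beta+q^\beta-1\bigr)^{1/\beta}.$$
\end{theorem}

\begin{proof}
For $x,y\ge0$, let $\psi(x,y)=(x^\beta+y^\beta)^{1/\beta}$. This function is nondecreasing and homogeneous of degree one, and $\varphi\le\psi$. As $\beta<1$, it is also superadditive, by the reverse Minkowski inequality. If $x\le2^{k+1}$ and $y\ge W$, then $(x/y)^\beta\le(4/k)^{k\beta}\le(4/k)^{5/4}$. Since $1/\beta\le k$, we get
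\begin{equation}\label{eq:psi}
\psi(x,y)\le y\exp\bigl(k(4/k)^{5/4}\bigr)\le2y\qquad\text{for }x\le2^{k+1},\ y\ge W.
\end{equation}

We use induction on $p+q$. By symmetry and Lemma \ref{medium}, we may assume that $W<p\le q$. We have $\ell^{L^6}=2^{o(k)}$ and $1/\beta\le4k/5$, so the induction hypothesis implies that
\begin{equation}\label{eq:ind}
m(p',q')\le2^k\max(p',q')\qquad\text{whenever }p'+q'<p+q.
\end{equation}

Let $(G;A,B)$ be an extremal graph. Cut $A$ into $a=\lceil p/W\rceil$ intervals of sizes $p_1,\dots,p_a\le W$, and note that $aW\le2p$. Let $q_1,\dots,q_a$ be the numbers of neighbours of these intervals. Contracting them gives a graph $H$ with $q_1+\dots+q_a$ edges. We claim that
\begin{equation}\label{eq:H}
q_1+\dots+q_a\le12Mq.
\end{equation}

Scan $B$ in increasing order and divide it into intervals, closing the current interval as soon as it has $W$ vertices or at least $2^{k+1}$ neighbours in $H$. Call an interval \emph{heavy} if it has at least $2^{k+1}$ neighbours in $H$. There are at most $a$ heavy intervals. Otherwise we could contract $a+1$ of them and delete the rest of $B$, obtaining $m(a,a+1)\ge2^{k+1}(a+1)$, contrary to (\ref{eq:ind}). So there are at most $a+q/W+1\le 2a+q/W$ intervals in total.

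By (\ref{eq:ind}), the last vertices of the heavy intervals are together incident with at most $2^ka$ edges of $H$. After these vertices are removed, every interval has at most $W$ vertices and fewer than $2^{k+1}$ neighbours. By Lemma \ref{medium} and (\ref{eq:psi}), it is then incident with at most $M\psi(2^{k+1},W)\le2MW$ edges. Hence
$$|E(H)|\le2^ka+2MW(2a+q/W)\le M(5aW+2q)\le12Mq,$$
which proves (\ref{eq:H}).

Now apply Lemma \ref{medium} in $G$ to each of the $a$ intervals of $A$, together with its neighbours. By superadditivity and (\ref{eq:H}),
$$|E(G)|\le M\sum_{i=1}^a\psi(p_i,q_i)\le M\psi(p,12Mq)\le12M^2\psi(p,q).$$
Since $\varphi(p,q)\ge p>W$, inequality (\ref{eq:psi}) gives $\psi(p,q)=\psi(1,\varphi(p,q))\le2\varphi(p,q)$. As $24M^2\le\ell^{L^6}$, the induction is complete.
\end{proof}

\section{Dense graphs without $K_{k,\ell}$ as interval minor}

The following graphs are those of Fox \cite{FOX}. The union bound over subtrees also goes back to Fox; see \cite{GT} and \cite[Lemma 3]{GEN}. To obtain the sharp constant, we take this union bound on one side only and treat the other side as a subcritical branching process.

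\begin{example}\label{dyadic}
Let $0<\theta\le1/2$, $a=\lceil\log p\rceil+1$ and $b=\lceil\log q\rceil+1$. Let $A$ consist of the first $p$ leaves of a complete binary tree $T_A$ with $a$ levels, and let $B$ consist of the first $q$ leaves of a complete binary tree $T_B$ with $b$ levels. Every node counts as its own ancestor. \emph{Keep} each pair $(u,v)\in T_A\times T_B$ independently with probability $\theta^{1/k}$. Join $x\in A$ to $y\in B$ if all $ab$ pairs formed by an ancestor of $x$ and an ancestor of $y$ are kept. The expected number of edges is $pq\,\theta^{ab/k}$.

Associate with each interval of leaves its lowest common ancestor. Disjoint intervals receive different nodes, because an interval whose node is not a leaf contains the last leaf of the left subtree of that node. Suppose that $\ell$ intervals of $A$ and $k$ intervals of $B$ form $K_{k,\ell}$. The ancestors of their nodes form subtrees $X\subseteq T_A$ and $Y\subseteq T_B$ that contain the roots, with $|X|\ge\ell$ and $|Y|\ge k$, and every pair in $X\times Y$ is kept. By pruning $Y$ we may assume that $|Y|=k$. There are at most $4^k$ such subtrees $Y$.

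Fix $Y$, and call $u\in T_A$ \emph{open} if $(u,v)$ is kept for every $v\in Y$. Nodes are open independently with probability $\theta$. Examine nodes one at a time, starting at the root and continuing with children of nodes found to be open. If $X$ exists, then $\ell$ open nodes are found within the first $2\ell$ examinations. This has probability at most
$$\sum_{i\ge\ell}\binom{2\ell}{i}\theta^i(1-\theta)^{2\ell-i}\le\bigl(4\theta(1-\theta)\bigr)^\ell .$$
The same argument applies with $A$ and $B$ exchanged. The graph has at most $m(p,q)$ edges if it is $K_{k,\ell}$-interval minor free, and at most $pq$ edges in any case. Consequently
\begin{equation}\label{eq:lower}
m(p,q)\ge pq\Bigl(\theta^{ab/k}-2\cdot4^k\bigl(4\theta(1-\theta)\bigr)^\ell\Bigr).
\end{equation}
We shall use two values of $\theta$. For $\theta=1/16$ and any $\ell\ge k$, the subtracted term is at most $2(15/16)^k$. For $\theta=2^{-1-\varepsilon}$, it is at most $2^{-k}$ once $\ell/k$ is large enough in terms of $\varepsilon$.
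\end{example}

Comparing Example \ref{dyadic} with our upper bounds gives the asymptotic formula.

\begin{theorem}\label{sharp}
Let $k\to\infty$ and $k\le\ell\le2^{k^{1/4}}$. Suppose that $\log p$ and $\log q$ are at least $k^{1/3}$ and are $o(k)$. Define $\Delta$ by
$$ex(p,q,K_{k,\ell})=pq\,2^{-\Delta\log p\,\log q/k}.$$
Then $1-o(1)\le\Delta\le4+o(1)$. If in addition $\ell/k\to\infty$, then $\Delta=1+o(1)$.
\end{theorem}

\begin{proof}
Let $E=\log p\,\log q/k$, so that $k^{-1/3}\le E=o(k)$. If $\log p$ and $\log q$ are both at most $k/L^3$, then Lemma \ref{dense} and $\log R=o(\log p)$ give
$$m(p,q)\le pq\,(R/p)^{\beta\ln q}=pq\,2^{-(1-\varepsilon-o(1))E}.$$
Otherwise $E\ge k^{1/3}/L^3$, so $\ell^{L^6}=2^{o(E)}$. Since $\beta\ln p$ and $\beta\ln q$ tend to zero, we have
\begin{equation}\label{eq:expand}
\varphi(p,q)=pq\bigl(1-(1-p^{-\beta})(1-q^{-\beta})\bigr)^{1/\beta}=pq\,e^{-(1+o(1))\beta\ln p\ln q}.
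\end{equation}
Theorem \ref{main} therefore gives the same bound in this case. As $\varepsilon$ is arbitrary, $\Delta\ge1-o(1)$.

In (\ref{eq:lower}) we have $ab/k=(1+o(1))E=o(k)$. For each of our two choices of $\theta$, the subtracted term is thus a $2^{-\Omega(k)}=o(E)$ fraction of $\theta^{ab/k}$, and so $\Delta\le\log(1/\theta)+o(1)$. This gives $\Delta\le4+o(1)$ in general. When $\ell/k\to\infty$, it gives $\Delta\le1+\varepsilon+o(1)$ for every $\varepsilon$.
\end{proof}

The same comparison shows that, when $\ell/k\to\infty$, the constant $\ln2$ in (\ref{eq:intro}) cannot be lowered. Suppose that $1/\kappa=(1+\gamma+o(1))/(k\ln2)$ for some fixed $\gamma>0$, and take $p=q=2^{\lfloor\delta k\rfloor}$ for a small fixed $\delta>0$. By the first identity in (\ref{eq:expand}), applied with $1/\kappa$ in place of $\beta$, the right side of (\ref{eq:intro}) is at most
$$pq\,2^{-(1+\gamma-O_\gamma(\delta))\delta^2k+o(k)}.$$
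On the other hand, (\ref{eq:lower}) with $\theta=2^{-1-\gamma/2}$ gives $m(p,q)\ge pq\,2^{-(1+\gamma/2)\delta^2k-O_\gamma(1)}$. For small $\delta$ these bounds are incompatible.

\begin{cor}\label{constant}
Let $k\to\infty$ and $k\le\ell\le2^{k^{1/4}}$. Then
$$2^{k/16-3}\le c(k,\ell)\le2^{(\ln2+o(1))k}.$$
If $\ell/k\to\infty$, then $c(k,\ell)\ge2^{(1/4-o(1))k}$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{main}, since $\varphi(n,n)\le2^{1/\beta}n$ and $\varepsilon$ is arbitrary.

For the first lower bound, use (\ref{eq:lower}) with $\theta=1/16$ and $p=q=2^{\lfloor k/8\rfloor-1}$. Then $\theta^{ab/k}\ge2^{-k/16}\ge4(15/16)^k$ for large $k$, so $m(p,p)/p\ge\frac12p\,2^{-k/16}\ge2^{k/16-3}$.

For the second, take $\theta=2^{-1-\varepsilon}$ and $p=q=2^{\lfloor k/2\rfloor-1}$. Then $\theta^{ab/k}\ge2^{-(1+\varepsilon)k/4}\ge2\cdot2^{-k}$, so $m(p,p)/p\ge2^{(1-\varepsilon)k/4-3}$.
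\end{proof}

Two gaps remain. One is the value of $\Delta$ in Theorem \ref{sharp} when $\ell/k$ stays bounded. The other is the range in which $\log p$ and $\log q$ have order $k$, which governs the growth of $c(k,\ell)$. Lemma \ref{degrees} uses only intervals of equal length, whereas in this range there is also room for $\Theta(k)$ intervals of geometrically increasing length. For this reason we expect the true base to be somewhat smaller than $2^{\ln2}$, but we have not proved this.

\end{document}
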